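# An elementary proof of the Hölder asymptotics for the Fibonacci Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik and Gorodetski proved that the integrated density of states of the Fibonacci Hamiltonian is Hölder continuous, and found the asymptotics of the optimal exponent at large and small coupling. We give a short proof of all these results directly from the trace recursion. It uses no band counting and no hyperbolic dynamics.

## 1. Introduction

Let $\varphi=(1+\sqrt5)/2$, $\alpha=1/\varphi$ and $\lambda>0$. The Fibonacci Hamiltonian acts on $\ell^2(\mathbb Z)$ by
$$(H_\omega\psi)(n)=\psi(n+1)+\psi(n-1)+\lambda\chi_{[1-\alpha,1)}(n\alpha+\omega \bmod 1)\,\psi(n).$$
Its density of states measure $\nu$ is defined by $\int f\,d\nu=\int_0^1\langle\delta_0,f(H_\omega)\delta_0\rangle\,d\omega$. The integrated density of states is $N(E)=\nu((-\infty,E])$.

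Let $\gamma_\lambda$ be the supremum of the $\gamma\ge0$ such that $\nu(I)\le C|I|^\gamma$ for some $C$ and all intervals $I$. Thus:

- if $\gamma<\gamma_\lambda$, then $|N(E_1)-N(E_2)|\le|E_1-E_2|^\gamma$ for all sufficiently close $E_1,E_2$;
- if $\gamma>\gamma_\lambda$, then $|N(E_1)-N(E_2)|\ge|E_1-E_2|^\gamma$ for some arbitrarily close $E_1\ne E_2$.

**Theorem.**

**(A)** For every $\lambda>0$, $\displaystyle\ \gamma_\lambda\ge\frac{3\log\varphi}{2\log(2\lambda+16)}$.

**(B)** For every $\lambda\ge8$, $\displaystyle\ \gamma_\lambda\le\frac{3\log\varphi}{2\log(\lambda-4)}$.

**(C)** $\displaystyle\liminf_{\lambda\to0}\gamma_\lambda\ge\tfrac12$.

**(D)** For every $\lambda>0$, $\ \gamma_\lambda<\tfrac12$.

In particular, $N$ is always Hölder continuous, $\gamma_\lambda\log\lambda\to\frac32\log\varphi$ as $\lambda\to\infty$, and $\gamma_\lambda\to\frac12$ as $\lambda\to0$.

### Previous results

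The theorem contains Theorems 1, 2 and 3 of Damanik and Gorodetski [DG]. They prove:

- $\gamma_\lambda>0$ for all $\lambda>0$;
- (A) for $\lambda>4$, with $2\lambda+22$ in place of $2\lambda+16$;
- (B) with the smaller number $\frac12\big(\lambda-4+\sqrt{(\lambda-4)^2-12}\big)$ in place of $\lambda-4$;
- (C), and (D) for small $\lambda$.

They use three different methods. Positivity of $\gamma_\lambda$ comes from the bounds on spectral measures in [DKL]. Large coupling uses Raymond's band combinatorics [R] and derivative estimates from [KKL, DT]. Small coupling uses hyperbolicity of the trace map, transversality, estimates near the singular points of the Cayley cubic, and a dynamical description of $\nu$.

Damanik, Gorodetski and Yessen [DGY] later expressed $\gamma_\lambda$, for every $\lambda$, through the supremum of the Lyapunov exponents of periodic orbits of the trace map. This gives (D), a sharper form of (B), and the exact value of $\gamma_\lambda$ for small $\lambda$. Their formula, which we do not reprove, also rests on hyperbolicity and transversality. Munger [M] and Qu [Q] extended the large coupling results to other frequencies. Girand [G] derived Hölder continuity, with a non-optimal exponent, from the Green function of the trace map.

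### What is new

The contribution is the proof; the improved constants are incidental. Two short propositions reduce all four parts to the growth of derivatives in the trace recursion. Then:

- (A) is one weighted induction, valid for all $\lambda$.
- (B) follows from one sequence of nested intervals.
- (C) is Markov's polynomial inequality on an invariant convex set. This replaces the analysis near the singular points.
- (D) follows from positivity of the traces at the top of the spectrum.

The only fact specific to this model that we quote is the trace recursion (1). The other inputs are textbook facts: the determinant formula of Floquet theory, equidistribution of $n\alpha$, the maximum principle, and the inequalities of Cauchy and Markov.

Several ideas are borrowed, although we prove what we use. Lemma 1 is Sütő's escape argument [Su]. Proposition 3 follows an argument of Fornæss and Sibony, as adapted in [G]. Proposition 4 is the classical proof that a Hölder continuous Green function gives a Markov inequality; see [BP] for that implication and its converse. The energies used in (B) and (D) are those suggested by [DG], and differentiating the invariant is a device from [KKL].

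## 2. The traces

Let $F_0=F_1=1$ and $F_{k+1}=F_k+F_{k-1}$, so that $\varphi^{k-1}\le F_k\le\varphi^k$. Define polynomials by
$$t_{-1}=2,\qquad t_0=z,\qquad t_1=z-\lambda,\qquad t_{k+1}=t_kt_{k-1}-t_{k-2}\quad(k\ge1).\tag{1}$$
For $k\ge1$, $t_k(z)$ is the trace of the transfer matrix of $H_0$ over the sites $1,\dots,F_k$ [KKT, Su].

By Floquet theory [Si, Ch. 5], $t_k(z)=\det(z-J_k)$. Here $J_k$ is the Hermitian matrix obtained by restricting $H_0$ to these sites with the boundary condition $\psi(n+F_k)=i\psi(n)$. So $t_k$ is monic of degree $F_k$, and all its zeros lie in $[-2,\lambda+2]$.

For fixed $m$, all but boundedly many diagonal entries of $J_k^m$ equal $\langle\delta_n,H_0^m\delta_n\rangle$, which is a step function of $n\alpha \bmod 1$. Equidistribution gives $F_k^{-1}\operatorname{tr}J_k^m\to\int s^m\,d\nu(s)$. Hence the normalized counting measures of the zeros of $t_k$ converge weakly to $\nu$.

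Put
$$T(x,y,w)=(xy-w,x,y),\qquad G(x,y,w)=x^2+y^2+w^2-xyw-4,$$
and $P_k=(t_{k+1},t_k,t_{k-1})$ for $k\ge0$. Then $P_{k+1}=T(P_k)$. The polynomial $G$ is symmetric, $G\circ T=G$, and $G(P_0)=\lambda^2$. Therefore $G(P_k)=\lambda^2$ for all $k$. We will use the identity
$$(2w-xy)^2=4G+(4-x^2)(4-y^2).\tag{2}$$
Suppose $x,y\in[-2,2]$ and $w\in\mathbb R$. By Cauchy–Schwarz, $|xy|+\sqrt{(4-x^2)(4-y^2)}\le4$. So (2) gives, for any $\lambda\ge0$,
$$G\le\lambda^2\ \Longrightarrow\ |w|\le\lambda+2,\qquad\qquad G=\lambda^2\ \Longrightarrow\ |w|\ge\lambda-2.\tag{3}$$

Define
$$\Sigma=\{E\in\mathbb R:\ \min(|t_k(E)|,|t_{k+1}(E)|)\le2\ \text{ for all }k\ge-1\}.$$
(This is the spectrum [Su], but we do not need that fact.) If $E\in\Sigma$ and $|t_k(E)|>2$, then both neighbouring traces lie in $[-2,2]$. Thus (3) gives
$$|t_k|\le\lambda+2\quad\text{on }\Sigma,\text{ for all }k.\tag{4}$$
In particular, $\Sigma$ is compact.

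**Lemma 1.** *Every $E\in\mathbb R\setminus\Sigma$ has a neighbourhood in which only finitely many $t_k$ have a zero. Consequently $\operatorname{supp}\nu\subset\Sigma$.*

*Proof.* Take the least $k$ with $|t_k(E)|,|t_{k+1}(E)|>2$. Then $k\ge0$ and $|t_{k-1}(E)|\le2$. So in a neighbourhood of $E$,
$$|t_k|>2,\qquad |t_{k+1}|>\max(2,|t_{k-1}|).$$
This condition passes from $k$ to $k+1$, because
$$|t_{k+2}|>|t_{k+1}|(|t_k|-1)>2(|t_k|-1)>|t_k|.$$
Hence $|t_j|>2$ in that neighbourhood for all $j\ge k$. ∎

## 3. From derivatives to Hölder exponents

We use the maximum norm on $\mathbb C^3$ and the associated operator norm. Let
$$g(z)=\int\log|z-s|\,d\nu(s).$$
This function is harmonic off $\Sigma$. By the weak convergence above,
$$g(z)=\lim_{k\to\infty}F_k^{-1}\log|t_k(z)|\qquad(z\notin\mathbb R).\tag{5}$$
For real $E$, monotone convergence gives $g(E+i\varepsilon)\downarrow g(E)$ as $\varepsilon\downarrow0$.

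**Lemma 2.** *We have $g\ge0$ on $\mathbb C$ and $g=0$ on $\Sigma$. There is $C=C(\lambda)$ such that*
$$z\notin\mathbb R,\quad\|P_k(z)\|\le\lambda+3\quad\Longrightarrow\quad g(z)\le C\varphi^{-k}.\tag{6}$$

*Proof.* If $g(z)<0$ for a nonreal $z$, then $t_k(z)\to0$ by (5), contradicting $G(P_k)=\lambda^2$. So $g\ge0$ off $\mathbb R$, and hence everywhere.

For (6), put $R=2\lambda+6$. The bound $2|t_{k-1+j}(z)|\le R^{\varphi^j}$ holds for $j=0,1,2$. It extends to all $j$ by (1), since for $j\ge2$
$$\tfrac12R^{\varphi^j+\varphi^{j-1}}+R^{\varphi^{j-2}}\le R^{\varphi^{j+1}}.$$
Now (5) gives $g(z)\le\varphi^{2-k}\log R$.

Finally, let $E\in\Sigma$. For each $k$, (4) shows that (6) applies to $z=E+i\varepsilon$ when $\varepsilon$ is small. So $g(E)\le C\varphi^{-k}$ for all $k$. ∎

Let $\mathcal O_\lambda=\{P_k(E):E\in\Sigma,\ k\ge0\}$. By (4), this is a bounded subset of $\mathbb R^3$.

**Proposition 3.** *Let $r>1$. If $\sup_{\mathcal O_\lambda}\|DT^m\|<r^m$ for some $m\ge1$, then $\gamma_\lambda\ge\log\varphi/\log r$.*

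*Proof.* By uniform continuity of $DT^m$ on bounded sets, there is $\eta\in(0,1]$ such that
$$\|T^m(Y)-T^m(X)\|\le r^m\|Y-X\|\qquad(X\in\mathcal O_\lambda,\ Y\in\mathbb C^3,\ \|Y-X\|\le\eta).$$
Let $E\in\Sigma$, $0<\varepsilon\le\eta$ and $z=E+i\varepsilon$. Let $k$ be the largest multiple of $m$ with $r^k\varepsilon\le\eta$. Since $\|P_0(z)-P_0(E)\|=\varepsilon$, iteration gives $\|P_k(z)-P_k(E)\|\le1$. By (4), (6) and the maximality of $k$,
$$g(z)\le C\varphi^{-k}\le C'\varepsilon^{\log\varphi/\log r},$$
with $C'$ independent of $E$ and $\varepsilon$. On the other hand,
$$g(z)=g(z)-g(E)=\frac12\int\log\Big(1+\frac{\varepsilon^2}{(E-s)^2}\Big)d\nu(s)\ge\frac{\log2}{2}\,\nu([E-\varepsilon,E+\varepsilon]).$$
Any interval of length $\varepsilon$ and positive measure meets $\Sigma$, so it lies in such an interval $[E-\varepsilon,E+\varepsilon]$. ∎

**Proposition 4.** *Let $r>\varphi$. If $\limsup_k|t_k'(E)|^{1/k}\ge r$ for some $E\in\Sigma$, then $\gamma_\lambda\le\log\varphi/\log r$.*

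*Proof.* Suppose that $\nu(I)\le C|I|^\gamma$ for all intervals $I$, where $0<\gamma<1$. Since $\log\varphi/\log r<1$, it suffices to show that $r\le\varphi^{1/\gamma}$. For $|z-E|=\varepsilon$,
$$g(z)=g(z)-g(E)\le\int\log\Big(1+\frac{\varepsilon}{|E-s|}\Big)d\nu(s)=\int_0^\infty\nu\Big\{s:|E-s|<\frac{\varepsilon}{e^u-1}\Big\}\,du\le C'\varepsilon^\gamma.$$

The function $\log|t_k|-F_kg$ is subharmonic off $\Sigma$ and tends to $0$ at infinity. By (4) and $g\ge0$, its upper limit at each point of $\Sigma$ is at most $\log(\lambda+2)$. The maximum principle gives
$$|t_k(z)|\le(\lambda+2)e^{F_kg(z)}\qquad(z\in\mathbb C).$$
So $|t_k|\le(\lambda+2)e^{C'}$ on the circle $|z-E|=F_k^{-1/\gamma}$. Cauchy's estimate gives $|t_k'(E)|\le(\lambda+2)e^{C'}\varphi^{k/\gamma}$, whence $r\le\varphi^{1/\gamma}$. ∎

## 4. Proof of (A)

Let $q>2$ solve $q^3=2q^2+\lambda+3$. Since $q^2(4-q)\le256/27<10$,
$$q^3=2(\lambda+3)+q^2(4-q)<2\lambda+16.$$

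Fix $E\in\Sigma$ and evaluate all traces at $E$. For $j\ge-1$, define
$$c_j=\begin{cases}q^{2j+1}&\text{if } j\ge1\text{ and }|t_{j-2}|>2,\\ q^{2j}&\text{otherwise.}\end{cases}$$
We claim that
$$|t_{j-1}|\,c_j+|t_j|\,c_{j-1}+c_{j-2}\le c_{j+1}\qquad(j\ge1).\tag{7}$$
Divide both sides by $q^{2j-1}$ and use (4).

- If $|t_{j-1}|\le2$, the left side is at most $2q^2+(\lambda+2)+1=q^3$, and the right side is $q^3$.
- If $|t_{j-1}|>2$, then $|t_{j-2}|,|t_j|\le2$. The left side is at most $(\lambda+2)q+3$, and the right side is $q^4=(\lambda+3)q+2q^3$.

This proves (7).

The matrix $DT^m(P_k)$ sends $(v_{k+1},v_k,v_{k-1})$ to $(v_{k+m+1},v_{k+m},v_{k+m-1})$, where
$$v_{j+1}=t_{j-1}v_j+t_jv_{j-1}-v_{j-2}.$$
If the initial vector has norm at most $1$, then $|v_j|\le q^{2-2k}c_j$ for $j=k-1,k,k+1$. By (7), the same bound holds for all later $j$. Hence $\|DT^m\|\le q^{2m+5}$ on $\mathcal O_\lambda$.

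Proposition 3 therefore applies to every $r>q^2$, and
$$\gamma_\lambda\ge\frac{\log\varphi}{2\log q}\ge\frac{3\log\varphi}{2\log(2\lambda+16)}.\qquad∎$$

## 5. Proof of (B)

Let $\lambda\ge8$. We find an energy at which only every third trace is large. For $j\ge0$, put
$$y_{2j}=t_{3j-1},\qquad y_{2j+1}=t_{3j},\qquad w_{2j+1}=w_{2j+2}=t_{3j+1}.$$
Then $y_0=2$, $y_1=z$, and for $n\ge1$,
$$y_{n+1}=w_ny_n-y_{n-1},\qquad G(y_{n-1},y_n,w_n)=\lambda^2.\tag{8}$$

We construct compact intervals $[-2,2]=I_1\supset I_2\supset\cdots$ with $y_n(I_n)=[-2,2]$. Suppose $I_1,\dots,I_n$ are given. On $I_n$ we have $|y_{n-1}|,|y_n|\le2$, so $|w_n|\ge\lambda-2\ge6$ by (3). In particular, $w_n$ has constant sign there. At points where $y_n=2$ and $y_n=-2$, the values of $y_{n+1}$ therefore have opposite signs and modulus at least $10$. So $y_{n+1}$ maps some compact subinterval $I_{n+1}$ onto $[-2,2]$.

Take $E\in\bigcap I_n$ and evaluate at $E$. Of any two consecutive traces, at least one is a $y_n$, so $E\in\Sigma$. Also,
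$$|y_n|=|y_{n+1}+y_{n-1}|/|w_n|\le1\qquad(n\ge1).$$

Write $(x,y,w)=(y_{n-1},y_n,w_n)$. Differentiating $G(x,y,w)=\lambda^2$ gives
$$(2w-xy)w'+(2x-yw)x'+(2y-xw)y'=0.$$
Since $|x|,|y|\le2\le|w|$, identity (2) and its permutations show that the first coefficient has modulus at least $2\lambda$, and the other two at most $2\lambda$. Hence $|w_n'|\le|y_n'|+|y_{n-1}'|$. Differentiating the recursion in (8) now gives
$$|y_{n+1}'|\ge(\lambda-3)|y_n'|-2|y_{n-1}'|.$$
As $y_0'=0$, $y_1'=1$ and $\lambda-4\ge2$, induction gives $|y_{n+1}'|\ge(\lambda-4)|y_n'|$. Thus $|t_{3j}'(E)|\ge(\lambda-4)^{2j}$. Apply Proposition 4 with $r=(\lambda-4)^{2/3}>\varphi$. ∎

## 6. Proof of (C)

Let
$$K=\{(x,y,w)\in[-2,2]^3:\ G(x,y,w)\le0\}.$$
This set contains $[-1,1]^3$. By $G\circ T=G$ and (3) with $\lambda=0$, we have $T(K)\subset K$. Moreover, $K$ is convex. Indeed, the matrix
$$\begin{pmatrix}2&x&y\\x&2&w\\y&w&2\end{pmatrix}$$
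has determinant $-2G$, so $K$ is exactly the set where it is positive semidefinite.

The coordinates of $T^m$ have degree at most $d=F_{m+1}$ and are bounded by $2$ on $K$. Markov's inequality states that $|f'(0)|\le2d^2\max_{[0,1]}|f|$ for every real polynomial $f$ of degree at most $d$. Apply it along the segment from $X$ to $Y$, where $X,Y\in K$:
$$\|DT^m(X)(Y-X)\|\le4d^2.$$
Taking $Y\in[-1,1]^3$ and subtracting the case $Y=0$, we obtain
$$\|DT^m\|\le8d^2\le8\varphi^{2m+2}\quad\text{on }K.$$

Given $r>\varphi^2$, fix $m$ with $9\varphi^{2m+2}<r^m$. Points of $\mathcal O_\lambda$ have norm at most $\lambda+2$ and satisfy $G=\lambda^2$, so all their limit points as $\lambda\to0$ lie in $K$. By compactness, $\|DT^m\|\le9\varphi^{2m+2}$ on $\mathcal O_\lambda$ for all small $\lambda$. Proposition 3 gives
$$\liminf_{\lambda\to0}\gamma_\lambda\ge\frac{\log\varphi}{\log r}.$$
Let $r\downarrow\varphi^2$. ∎

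## 7. Proof of (D)

Let $E$ be the supremum of the zeros of all the $t_k$, and evaluate all traces at $E$.

**Step 1: the traces are positive and bounded.** The leading coefficients are positive, so $t_k\ge0$ for all $k$. If $k$ were the least index with $t_k=0$, then (1) would give $t_{k+2}=-t_{k-1}<0$. So all $t_k>0$. It follows that $E$ is an accumulation point of zeros. By Lemma 1, $E\in\Sigma$, and so $t_k\le\lambda+2$.

**Step 2: the even and odd traces converge.** Adding and subtracting consecutive instances of (1) gives, for $k\ge1$,
$$t_{k+2}+t_{k-2}=(t_k-1)(t_{k+1}+t_{k-1}),\qquad t_{k+2}-t_{k-2}=(t_k+1)(t_{k+1}-t_{k-1}).$$
The first identity shows that $t_k>1$ for $k\ge1$. Used again, it shows that $t_k\ge1+c$ for $k\ge3$, where $c=1/(\lambda+2)$.

Put $d_k=|t_{k+1}-t_{k-1}|$. The second identity gives $(2+c)d_k\le d_{k+1}+d_{k-1}$ for $k\ge3$. Summing,
$$c\sum_{k=3}^n d_k\le d_2+d_{n+1}\le2(\lambda+2).$$
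Hence $t_{2j}\to a$ and $t_{2j+1}\to b$ for some $a,b>1$.

Passing to the limit in (1) gives $ab=a+b$; call this number $p$. Then
$$\lambda^2=G(a,b,a)=a^2+b^2-ab-4=(p-4)(p+1).$$
So $p>4$. In particular $a\ne b$, since $(a-b)^2=p(p-4)$.

**Step 3: the derivatives grow faster than $\varphi^{2k}$.** Put $v_k=t_k'(E)$ for $k\ge1$. Summing over the zeros $s$ of $t_k$, with multiplicity,
$$v_k=t_k\sum_s\frac1{E-s}\ge\frac{F_k}{\lambda+4}.$$
So $v_k$ is positive and tends to infinity. Differentiating $G(P_k)=\lambda^2$ gives
$$(2t_{k+1}-t_kt_{k-1})\,v_{k+1}+(2t_{k-1}-t_kt_{k+1})\,v_{k-1}=(t_{k+1}t_{k-1}-2t_k)\,v_k.$$
Along odd $k$, both coefficients on the left tend to $2a-ab=a-b\ne0$. The coefficient on the right tends to $a^2-2b=(a-b)(1+a)$. Since the $v_k$ are positive, $(v_{k+1}+v_{k-1})/v_k\to1+a$ along odd $k$. Likewise, the limit along even $k$ is $1+b$.

Set $u_k=\sqrt{1+a}\,v_k$ for odd $k$ and $u_k=\sqrt{1+b}\,v_k$ for even $k$. Then
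$$\frac{u_{k+1}+u_{k-1}}{u_k}\longrightarrow\sqrt{(1+a)(1+b)}=\sqrt{1+2p}>3=\varphi^2+\varphi^{-2}.$$
Choose $r>\varphi^2$ with $r+1/r<\sqrt{1+2p}$. For all large $k$,
$$u_{k+1}-u_k/r\ge r\,(u_k-u_{k-1}/r).$$
Since $u_k\to\infty$, there are arbitrarily large $k$ with $u_k>u_{k-1}$. Iterating from one of them gives $\liminf_k u_k/r^k>0$. Proposition 4 now yields
$$\gamma_\lambda\le\frac{\log\varphi}{\log r}<\frac12.\qquad∎$$
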